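\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\K}{\mathsf K}
\newcommand{\V}{\mathsf V}
\newcommand{\U}{\mathsf U}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ob}{\overline O}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fs}{\mathsf{fs}}
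\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\ind}{ind}

\title{A note on the blowups needed for the logarithmic product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logarithmic Gromov--Witten cycle of a product of pairs $X\times Y$ is known to be the intersection of the cycles of the factors over a sufficiently fine blowup of the moduli space of curves. We determine which blowups are fine enough. For every $X$, in every genus, we give a necessary and sufficient condition for the formula to hold on a given blowup for all $Y$. It is stated in terms of a tropicalization weighted by virtual classes. For two given factors, a dimension inequality is sufficient, and it is necessary when the mapping spaces are unobstructed. For nef boundaries we obtain blowups that depend only on the contact orders and are optimal in genus zero. Without positivity, every blowup is eventually needed.
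\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be smooth projective varieties with simple normal crossings divisors. A map
\[
(C,p_1,\ldots,p_n)\to X\times Y
\]
is a pair of maps with a common domain. One therefore expects the Gromov--Witten cycle of the product to be the intersection of the cycles of the factors over the moduli space of curves. Behrend proved this when both divisors are empty~\cite{Beh}, and Lee and Qu when one of them is~\cite{LQ}. In general it is false. Ranganathan showed that it becomes true on a blowup of $\Mbar_{g,n}$, which is produced by semistable reduction from the two pairs and the discrete data~\cite[Theorem~A]{R}.

In this note we replace that existence statement by a criterion that is both necessary and sufficient.

\subsection{Sharp product rules}
Fix $(g,n)$ in the stable range with $m=3g-3+n\geq 1$, and write $M=\Mbar_{g,n}$. A \emph{target} is a smooth projective variety with a simple normal crossings divisor $D_1+\cdots+D_r$, a curve class $\beta$, and contact orders $c_{ij}\geq0$ of $p_i$ with $D_j$. The space of stable logarithmic maps to a target $X$ is denoted $\K(X)$. For $X\times Y$ we take the union over the curve classes that project to the two given ones.

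A \emph{model} is a smooth logarithmic modification $B\to M$, with root constructions allowed. The fine and saturated base change $\K^B(X)$ of $\K(X)$ to $B$ has a virtual class, and there is a morphism to the ordinary fiber product
\[
\vartheta\colon \K^B(X\times Y)\to \K^B(X)\times_B\K^B(Y).
\]
We say that \emph{the product rule holds over $B$} if the class
\[
\delta_B(X,Y)=\Delta_B^!\big([\K^B(X)]^\vir\times[\K^B(Y)]^\vir\big)-\vartheta_\star[\K^B(X\times Y)]^\vir
\]
vanishes in the rational Chow group. The formulation in~\cite{R} allows further modifications of the three mapping spaces. Any such identity pushes forward to $\delta_B=0$, so the necessary conditions below apply to it as well.

Let $\gamma$ be a cone of a model. The cones of tropical maps to $X$ that lie over $\gamma$ project to subcones of $\gamma$. Keep the $k$-dimensional cones that project injectively. Weight each image by a lattice index times the virtual class of the corresponding stratum, and add. The support of the sum is the \emph{virtual tropicalization} $\Trop_k(X,\gamma)\subset\gamma$. The least $k$ for which it is nonempty is denoted $\dep_X(\gamma)$. See Definition~\ref{def:trop} for details.

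Finally, consider the product of smooth pairs
\[
\YY=\big(\mathrm{Bl}_{\PP^{m+1}}\PP^{2m+3},E\big)^{2m},
\]
where $E$ is the exceptional divisor. Fix contact orders for $\YY$ once and for all. Any choice will do.

\begin{customthm}{A}\label{thm:A}
Let $X$ be a target and $B$ a model. The following are equivalent.
\begin{enumerate}[(i)]
\item $\delta_B(X,Y)=0$ for every target $Y$.
\item $\delta_B(X,\YY)=0$ for every curve class on $\YY$.
\item $\dep_X(\rho)\geq\dim\rho$ for every cone $\rho$ of $B$.
\end{enumerate}
If $\delta_B$ is replaced by its pushforward to $\K(X)\times_M\K(Y)$, then (i) and (ii) are instead equivalent to the following condition. For each cone $\gamma$ of $M$ and each $k$, the set $\Trop_k(X,\gamma)$ lies in the $k$-skeleton of the subdivision of $\gamma$ defined by $B$.
\end{customthm}

The pushed forward identity is the one used to compute invariants. It is thus governed by finitely many polyhedral sets in the space of tropical curves, canonically attached to $X$.

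When both factors are given, less is required.

\begin{customthm}{B}\label{thm:B}
The product rule for $X$ and $Y$ holds over $B$ provided that
\[
\dep_X(\rho)+\dep_Y(\rho)>\dim\rho\qquad\text{for every nonzero cone $\rho$ of $B$.}
\]
The converse is true if $X$ and $Y$ are unobstructed, meaning that $H^1(C,f^\star T^{\log})=0$ at every point of $\K(X)$ and of $\K(Y)$.
\end{customthm}

Call a target \emph{nef} if every $D_j$ is nef. For such targets there is a purely combinatorial version. Consider piecewise linear maps from tropical curves to $\RR^r_{\geq0}$, with integer slopes and with slopes $c=(c_{ij})$ along the legs. Such a map is \emph{subharmonic} if, in each coordinate, the outgoing slopes at every vertex have nonnegative sum. The stabilized domains of the subharmonic maps of one combinatorial type sweep out a cone, whose closure we call a \emph{$c$-cone}. There are finitely many of them. Let $\dep_c(\rho)$ be the least value of $\dim(\tau\cap\rho)$ over the $c$-cones $\tau$ that meet the relative interior of $\rho$.

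\begin{customthm}{C}\label{thm:C}
Fix contact orders $c$ and $c'$. If $\dep_c(\rho)+\dep_{c'}(\rho)>\dim\rho$ for every nonzero cone $\rho$ of $B$, then the product rule holds over $B$ for all nef targets with these contact orders. In genus $0$ the converse is true.

In any genus, if every $c$-cone is a union of cones of $B$, then the product rule holds over $B$ for every nef $X$ with contact orders $c$ and every $Y$.
\end{customthm}

Without nefness there is no such uniformity.

\begin{customthm}{D}\label{thm:D}
For every model $B_1$ there is a curve class on $\YY$ with the following property: if $\delta_B(\YY,\YY)=0$, then the subdivision defining $B$ refines the one defining $B_1$. In particular, when $3g-3+n\geq2$, no model works for all curve classes.
\end{customthm}

\subsection{Discussion and context}
The proof in~\cite{R} makes the stabilization morphisms virtually flat. Flattening can cost far more than the product rule does. Take $(g,n)=(0,5)$ and smooth nef divisors. We show in Corollary~\ref{cor:explicit} that there is a coarsest subdivision that works for all such targets with contact orders $c$ and $c'$. It is realized by exactly
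\[
3\sum_{i=1}^5\ \sum_{k=2}^{\min(c_i,c_i')}\phi(k)
\]
point blowups, where $\phi$ is Euler's function. For $c=c'=(d,0,0,0,0)$ this number is asymptotic to $9d^2/\pi^2$. If the second tangency is moved to another marking, no blowup is needed at all, although flattening either factor still takes about $9d^2/\pi^2$ of them.

The same corollary extends the theorem of Lee and Qu: no blowup is needed, in any genus, if one factor is nef with all $D_j\cdot\beta\leq1$. Theorems~\ref{thm:B} and~\ref{thm:D} also show that the uncorrected formula holds for all targets exactly when $3g-3+n\leq1$.

The necessity statements have two sources. First, every sufficiently fine barycentric subdivision of $M$ is, after taking roots, the base of a basic family of logarithmic maps. On a cover, this family lifts to unobstructed maps to $\YY$. Second, the extra components of a fiber product of proper logarithmically smooth spaces cannot contribute zero, even when they have excess dimension.

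We note three limits of the results. The converse in Theorem~\ref{thm:B} is false for general obstructed targets, see Example~\ref{ex:elliptic}. We prove the converse in Theorem~\ref{thm:C} only in genus $0$. Finally, necessity always refers to the identity of cycles, and a particular invariant may be computed correctly on a smaller model.

\subsection{Nearby mathematics}
Herr proved a product formula in terms of a logarithmic Gysin map~\cite{Herr}. Chou, Herr and Lee extended it to $K$-theory and gave an account of a counterexample to the uncorrected formula~\cite{CHL}. The parallel phenomenon for double ramification cycles is due to Holmes, Pixton and Schmitt~\cite{HPS}. Molcho and Ranganathan gave a procedure for comparing the classes on different models~\cite{MoR}.

That it suffices to flatten one factor is implicit in~\cite{R} and is used in a related setting by Nabijou and Ranganathan~\cite{NR}. They also find counterexamples by exhibiting extra components of the expected dimension, and Proposition~\ref{prop:positive} extends that argument. A sufficient tropical condition for a product rule in genus $0$, in which the target is blown up, appears in~\cite{BNR}. We know of no earlier characterization of the models on which the product rule holds.

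Theorem~\ref{thm:A} is modelled on Tevelev's theory of tropical compactifications~\cite{Tev}. Recording a class by weights on cones goes back to Fulton and Sturmfels~\cite{FS}. See~\cite{Gro} for toroidal embeddings and~\cite{CMN,Dod} for Chow-valued weights on toric bundles. Virtual classes of strata appear with lattice multiplicities in~\cite{ACGS}. We use relative correspondences as in~\cite{CH}. Our test families combine de Jong's subdivision of nodes~\cite{dJ} with the idea of encoding a monoid in a tropical map, which is used in~\cite{CNS}.

\subsection{Recent progress}
The logarithmic double ramification cycle has been computed on explicit models coming from stability conditions~\cite{HMPPS}. Maulik and Ranganathan have reconstructed logarithmic Gromov--Witten cycles from the absolute theories of the strata~\cite{MaR}. Herr, Holmes and Spelier have proved splitting and loop theorems in logarithmic Chow groups~\cite{HHS}. Theorem~\ref{thm:D} shows that the product rule, already for one pair, needs a cofinal system of subdivisions.

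\section{Logarithmic GW theory over a model}

We work over $\mathbb C$, with fine and saturated logarithmic structures and rational Chow groups. Fiber products are ordinary ones unless they carry the superscript $\fs$.

\subsection{Intersection products}
We use Kresch's Chow groups~\cite{Kre}, pushforward along proper morphisms of Deligne--Mumford type~\cite[Appendix~B]{BS}, and virtual pullback~\cite{Man,HW}. Given maps $F_1,F_2\to U$ to a smooth Deligne--Mumford stack and classes $a_i\in A_\star(F_i)$, put
\[
a_1\cdot_Ua_2=\Delta_U^!(a_1\times a_2)\in A_\star(F_1\times_UF_2).
\]
This product is associative, also when different bases are involved. It commutes with proper pushforward and with flat and virtual pullback in each variable. If $F\to U$ is flat, then $a\cdot_U[F]$ is the flat pullback of $a$. For a morphism of models $p\colon B'\to B$ we write $p^!a=a\cdot_B[B']$, so that $p_\star p^!=\mathrm{id}$.

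We repeatedly combine the excision sequence with three standard facts. Pushforward along a finite surjection is surjective. Pullback along a torsor for a split torus is surjective. A finite gerbe induces an isomorphism on Chow groups.

\subsection{Models and their strata}
A model is given by a simplicial subdivision of the orthant of edge lengths of each stable graph, with a nonzero lattice point marked on each ray. These data must be compatible with contractions and automorphisms. Any two models are dominated by a third whose coarse space is projective. A logarithmic map to $M$ lifts to a model in at most one way. It lifts exactly when, at each point, the dual of the characteristic monoid maps into the monoid generated by the marked points of one cone.

The boundary of a model $B_0$ has normal crossings. The stack of points of $B_0$ with an ordered list of $k$ distinct boundary branches is smooth, and finite over $B_0$. To each of its components $S_\gamma$ we attach an orthant $\gamma=\RR^k_{\geq0}$, and call it a \emph{cone of $B_0$}. Let $S^\circ_\gamma\subset S_\gamma$ be the open set where there are no further branches.

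A morphism of models $B\to B_0$ subdivides each cone $\gamma$ of $B_0$. A \emph{cell of $B/B_0$} is a cone $\kappa\subset\gamma$ of this subdivision that meets the interior of $\gamma$. Over $S_\gamma^\circ$, the modification is the toric fibration associated to the normal bundles of the branches. The cells therefore index a stratification
\[
B\times_{B_0}S^\circ_\gamma=\coprod_{\kappa\subset\gamma}O_\kappa,
\]
in which the reduced stratum $O_\kappa$ is a finite gerbe over a torus torsor of rank $\dim\gamma-\dim\kappa$ over $S_\gamma^\circ$. The torsor depends only on the linear span of $\kappa$. Let $\Ob_\kappa$ be the closure of $O_\kappa$ in $B\times_{B_0}S_\gamma$. It has dimension $m-\dim\kappa$ and is flat over $S^\circ_\gamma$.

\subsection{Mapping spaces}
The following facts are from~\cite{AC,AW,Che,GS} and~\cite[Sections~2 and~3]{R}. The stack $\K(X)$ is finite over the space of ordinary stable maps, so its coarse space is projective. Put $\mathsf A=[\mathbb A^1/\mathbb G_m]$. Let $\V(X)$ be a finite type open substack of the stack of logarithmic maps to $\mathsf A^r$ that contains the image of $\K(X)$. It has pure dimension $m$ and is logarithmically smooth over $M$. The morphism
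\[
\varphi\colon\K(X)\to\V(X)
\]
is strict and has a perfect obstruction theory. It is smooth at unobstructed points, and there $\varphi^!$ is flat pullback. Writing $\V^B(X)$ for the fine and saturated base change, we have $[\K^B(X)]^\vir=\varphi^![\V^B(X)]$. These classes are compatible with pushforward between models.

We also use the main geometric step of~\cite[Section~3.3]{R} and~\cite{Herr}, which adapts~\cite{Beh}. There is a logarithmically smooth stack $\V(X\times Y)$ with a proper birational morphism of Deligne--Mumford type to $(\V(X)\times_M\V(Y))^\fs$. The stack $\K(X\times Y)$ is the base change of $\varphi\times\varphi$ to $\V(X\times Y)$, and its virtual class is defined by the pulled back obstruction theory.

Let $\mathsf P_B\subset\V^B(X)\times_B\V^B(Y)$ be the closure of the locus where both logarithmic structures are trivial. The base change $\V^B(X\times Y)$ is proper and birational over $\mathsf P_B$, so
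\begin{equation}\label{eq:defect}
\delta_B(X,Y)=(\varphi\times\varphi)^!\big([\V^B(X)]\cdot_B[\V^B(Y)]-[\mathsf P_B]\big).
\end{equation}

Say that $B$ \emph{flattens} $X$ if the image of each cone of $\V(X)$ is a union of cones of $B$. There are finitely many such images, so all sufficiently fine models flatten $X$.

\begin{lemma}\label{lem:flat}
If $B$ flattens $X$, then $\V^B(X)\to B$ is flat and $\delta_B(X,Y)=0$ for all $Y$.
\end{lemma}

\begin{proof}
Each cone of $\V^B(X)$ maps onto a cone of $B$, so the morphism is equidimensional~\cite[Lemma~4.1]{AK}. Its source is Cohen--Macaulay and its target is smooth, so it is flat. The fiber product is then flat over $\V^B(Y)$, and its generic points lie over the locus where $\V^B(Y)$ has trivial logarithmic structure. Over that locus it is logarithmically smooth. Its fundamental class is therefore $[\mathsf P_B]$, and~\eqref{eq:defect} vanishes.
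\end{proof}

\subsection{Virtual tropicalization}
Let $\gamma$ be a cone of a model $B_0$. Pull back the logarithmic strata of $\V^{B_0}(X)$ to $\V^{B_0}(X)\times_{B_0}S_\gamma^\circ$, and call the connected components of the results \emph{types over $\gamma$}. A type has a cone $\sigma$, dual to the characteristic monoid, with lattice $N_\sigma$. It also has a linear map $\pi\colon\sigma\to\gamma$ taking interior to interior. Its closure $\V_\sigma\subset\V^{B_0}(X)\times_{B_0}S_\gamma$ has dimension $m-\dim\sigma$. Put
\[
[\K_\sigma]^\vir=\varphi^![\V_\sigma]\in A_\star\big(\K^{B_0}(X)\times_{B_0}S_\gamma\big).
\]
If $\pi$ is injective, let $\ind(\sigma)$ be the index of $\pi(N_\sigma)$ in its saturation.

\begin{definition}\label{def:trop}
Subdivide $\gamma$ so that every $\pi(\sigma)$ is a union of cones. Give each $k$-dimensional cone $\kappa$ of the subdivision the weight
\[
\mathsf w_X(\kappa)=\sum_{\dim\sigma=k,\ \pi(\sigma)\supset\kappa}\ind(\sigma)\,[\K_\sigma]^\vir .
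\]
Let $\Trop_k(X,\gamma)$ be the union of the $k$-dimensional cones of nonzero weight. Let $\dep_X(\gamma)$ be the least $k$ for which this set is nonempty, or $\infty$ if there is none.
\end{definition}

The definition is independent of the subdivision. It is independent of the choice of $\V(X)$ as well, since a stratum whose closure misses the image of $\K(X)$ contributes zero.

\section{Intersections on models}

\subsection{When is a class pulled back?}
Fix models $B'\xrightarrow{p}B\to B_0$ and a Deligne--Mumford stack $T$ of finite type over $B_0$. For a cell $\kappa\subset\gamma$ of $B'/B_0$ and a class $\xi\in A_\star(T\times_{B_0}B')$, define
\[
w_\kappa(\xi)=\mathrm{pr}_\star\big(\xi\cdot_{B'}[\Ob_\kappa]\big)\in A_\star(T\times_{B_0}S_\gamma).
\]
The relative interior of $\kappa$ lies in that of a unique cell $\rho$ of $B/B_0$. Call $\kappa$ \emph{exceptional} if $\dim\kappa<\dim\rho$. In that case $p_\star[\Ob_\kappa]=0$ for dimension reasons.

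\begin{lemma}\label{lem:kernel}
The kernel of $p_\star\colon A_\star(B'\times_{B_0}T)\to A_\star(B\times_{B_0}T)$ is spanned by the pushforwards of the classes $[\Ob_\kappa]\cdot_{S_\gamma}a$, with $\kappa\subset\gamma$ exceptional and $a\in A_\star(S_\gamma\times_{B_0}T)$.
\end{lemma}

\begin{proof}
These classes lie in the kernel. Since $p_\star p^!=\mathrm{id}$, it suffices to show that they span the whole group together with the image of $p^!$.

To a point of $B$ assign the number of branches through it plus the number through its image in $B_0$. This function is upper semicontinuous. The locus where it equals $s$ is finitely covered by the strata $O_\rho$ of the cells $\rho\subset\gamma$ of $B/B_0$ with $\dim\rho+\dim\gamma=s$. Classes of both kinds extend from $O_\rho$ to $\Ob_\rho$. By excision, it is enough to prove the spanning statement over a single $O_\rho$.

The preimage $B'\times_BO_\rho$ is the union of the $O_\kappa$ for which the relative interior of $\kappa$ lies in that of $\rho$. For $a\in A_\star(S_\gamma^\circ\times_{B_0}T)$, let $\langle\kappa,a\rangle$ be the flat pullback of $a$ along the closure of $O_\kappa$ in this preimage. Each $O_\kappa$ is a gerbe over a torus torsor, so the classes $\langle\kappa,a\rangle$ span the Chow group over $O_\rho$.

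Suppose that $\kappa_+$ and $\kappa_-$ have dimension $\dim\rho$ and share a wall $\kappa_0$, which is then exceptional. Choose a character that vanishes on $\kappa_0$ and is positive on the interior of $\kappa_+$. On the closure of $O_{\kappa_0}$ it defines a rational section of a line bundle $L$ pulled back from $S_\gamma^\circ$. The divisor of this section is $b_+[O_{\kappa_+}]-b_-[O_{\kappa_-}]$ with $b_\pm>0$. Hence
\[
b_+\langle\kappa_+,a\rangle-b_-\langle\kappa_-,a\rangle=\langle\kappa_0,c_1(L)\cap a\rangle .
\]
Any two cells of dimension $\dim\rho$ in $\rho$ are joined by a chain of such walls. Fix one of them, $\kappa$. Modulo exceptional classes, every class then has the form $\langle\kappa,a\rangle$.

The strata $O_\kappa$ and $O_\rho$ are finite gerbes over the same torsor. So $p_\star\langle\kappa,a\rangle=0$ forces $\langle\kappa,a\rangle=0$. Thus for any class $y$ over $O_\rho$, the difference $y-p^!p_\star y$ is a combination of exceptional classes, as required.
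\end{proof}

The failure of $p^!p_\star$ to be the identity is measured by the correspondence
\[
\Xi=[B']\cdot_B[B']-\Delta_\star[B']\in A_m(B'\times_BB').
\]

\begin{proposition}\label{prop:descent}
A class $\xi\in A_\star(T\times_{B_0}B')$ satisfies $\xi=p^!p_\star\xi$ if and only if $w_\kappa(\xi)=0$ for every exceptional cell $\kappa$.
\end{proposition}

\begin{proof}
If $\xi=p^!x$ and $\kappa$ is exceptional, then $w_\kappa(\xi)=\mathrm{pr}_\star(x\cdot_Bp_\star[\Ob_\kappa])=0$.

Conversely, push $\Xi$ forward to $B'\times_{B_0}B'$. It is killed by $p_\star$ on the first factor, because both of its terms map to the graph of $p$. Lemma~\ref{lem:kernel}, with $B'$ in the role of $T$, writes it as a sum of pushforwards of classes $[\Ob_\kappa]\cdot_{S_\gamma}a_\kappa$ with $\kappa$ exceptional. Multiply by $\xi$ over the first factor and project that factor away. The result is
\[
p^!p_\star\xi-\xi=\sum_{\kappa\text{ exceptional}}\mathrm{pr}_\star\big(w_\kappa(\xi)\cdot_{S_\gamma}a_\kappa\big).\qedhere
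\]
\end{proof}

For two given factors we use a symmetric expansion of $\Xi$.

\begin{lemma}\label{lem:bilinear}
The class $\Xi$ is a sum of pushforwards of classes $[\Ob_\kappa]\cdot_{S_\rho}a\cdot_{S_\rho}[\Ob_\lambda]$. Here $\rho$ is a nonzero cone of $B$, $a\in A_\star(S_\rho)$, and $\kappa,\lambda\subset\rho$ are cells of $B'/B$ with $\dim\kappa+\dim\lambda\leq\dim\rho$.
\end{lemma}

\begin{proof}
The class $\Xi$ vanishes over the interior of $B$, so it comes from the preimage of the boundary. Filter this preimage by the total number of branches through the images of a point in $B'$, $B$ and $B'$. The pieces are finitely covered by the stacks $O_\kappa\times_{S_\rho^\circ}O_\lambda$, which are gerbes over torus torsors over $S^\circ_\rho$. By excision, $\Xi$ is a sum of $m$-dimensional classes of the stated form. For a nonzero term,
\[
m=\dim a+2\dim\rho-\dim\kappa-\dim\lambda\qquad\text{and}\qquad\dim a\leq m-\dim\rho .
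\]
The inequality follows.
\end{proof}

\subsection{The weights of the virtual class}
Suppose that $B'$ flattens $X$. Take $T=\K^{B_0}(X)$, and let $\xi_X\in A_\star(T\times_{B_0}B')$ be the pushforward of $[\K^{B'}(X)]^\vir$. For a cell $\kappa\subset\gamma$ of $B'/B_0$, let $N_\kappa$ be the lattice generated by its marked points. Let $\ind(\kappa)$ be the index of $N_\kappa$ in its saturation in the lattice of $\gamma$.

\begin{lemma}\label{lem:weights}
We have $w_\kappa(\xi_X)=\mathsf w_X(\kappa)/\ind(\kappa)$.
\end{lemma}

\begin{proof}
Let $k=\dim\kappa$. By flatness, $w_\kappa(\xi_X)$ is obtained by pushing the cycle $[\V^{B'}(X)\times_{B'}\Ob_\kappa]$ forward to $\V^{B_0}(X)\times_{B_0}S_\gamma$ and applying $\varphi^!$. The components of this cycle have dimension $m-k$ and dominate $\Ob_\kappa$. They are closures of strata whose cones $\sigma\cap\pi^{-1}(\kappa)$ map bijectively to $\kappa$, where $\sigma$ is the type over $\gamma$ to which the stratum maps.

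If $\dim\sigma>k$, then $\dim\V_\sigma<m-k$ and the component pushes forward to zero. The remaining components correspond to the types with $\dim\sigma=k$ and $\pi(\sigma)\supset\kappa$. For such a type put $N'=N_\kappa\cap\pi(N_\sigma)$. Transversally to the stratum, the map to $B'$ is the finite flat toric map given by $N'\subset N_\kappa$. So the component has multiplicity $[N_\kappa:N']$. It is generically a gerbe over $\V_\sigma$, with group of order $[\pi(N_\sigma):N']$. The coefficient of $[\V_\sigma]$ is the ratio of these two numbers, which is $\ind(\sigma)/\ind(\kappa)$.
\end{proof}

\subsection{Extra components always contribute}
Let $F_1,F_2$ be equidimensional Deligne--Mumford stacks that are logarithmically smooth over a model $B$. Assume that each is finite over the product of $B$ with a proper Deligne--Mumford stack whose coarse space is projective. Let $P=F_1\times_BF_2$, and let $P_0\subset P$ be the closure of the locus where both logarithmic structures are trivial.

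\begin{proposition}\label{prop:positive}
Suppose that $[F_1]\cdot_B[F_2]=[P_0]$ in $A_\star(P)$. If nonempty strata of $F_1$ and $F_2$, of codimensions $k_1$ and $k_2$, map to the same stratum of $B$ of codimension $k>0$, then $k_1+k_2>k$.
\end{proposition}

\begin{proof}
Suppose not, and take a counterexample with $k$ minimal.

\emph{Passing to a slice.} Both strata are smooth over the stratum of $B$, so their images have a common point $b$. Choose an \'etale local transversal slice $Q\to B$ at $b$. We take $Q$ affine, with an \'etale map $\chi\colon Q\to\mathbb A^k$ whose coordinates cut out the boundary and vanish together only at $b$.

The base changes of $F_1$, $F_2$ and $(F_1\times_BF_2)^\fs$ to $Q$ are logarithmically smooth, so the locus of trivial logarithmic structure is dense in each. Gysin pullback to $Q$ therefore preserves the three fundamental classes. The last of them pushes forward to $[P_0]$. So we may replace $B$ by $Q$. Write $f_i\colon F_i\to Q$ for the structure maps.

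\emph{Isolating the extra part.} Put $e=\dim F_1+\dim F_2-k=\dim P_0$. Every component of $P$ has dimension at least $e$. Strata of codimensions $k_1',k_2'$ over a stratum of codimension $k'$ give a piece of $P$ of dimension $e+k'-k_1'-k_2'$. Let $P_b$ be the fiber over $b$, which is proper. By the choice of $k$,
\[
P=P_0\cup P_b,\qquad\dim P_b\geq e>\dim(P_0\cap P_b).
\]
Hence $[F_1]\cdot_Q[F_2]=[P_0]+z$ for some $z\in A_e(P_b)$. Every $(e+1)$-dimensional integral substack of $P$ lies in $P_b$, so $A_e(P_b)\to A_e(P)$ is injective. It remains to show that $z\neq0$.

\emph{Positivity.} Pass to coarse spaces, which changes cycles only by positive rational factors. The coarse space $G$ of $F_1\times F_2$ is quasiprojective. The map
\[
\Phi=\chi\circ f_1-\chi\circ f_2\colon G\to\mathbb A^k
\]
is dominant on each component. The space $P$ is open and closed in $\Phi^{-1}(0)$, and the part of $0^![G]$ supported on it is $[P_0]+z$.

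Embed $G$ in projective space and cut by a general linear space $\Lambda$ of codimension $e$. Then $\Lambda$ meets $P_b$ and misses $P_0\cap P_b$. So $P_b\cap\Lambda$ is nonempty, proper, and open in $\Phi^{-1}(0)\cap\Lambda$. Since Gysin maps commute, the part of $0^![G\cap\Lambda]$ supported there is $\Lambda\cdot z$.

By Bertini's theorem, each component of $G$ meets $\Lambda$ in an irreducible variety $G'$ of dimension $k$. It is generically finite over $\mathbb A^k$, because a general $\Lambda$ meets a fixed $e$-dimensional fiber of $\Phi$ in a nonempty finite set. Compactify $G'$ over $\mathbb A^k$ and take the Stein factorization $\overline{G'}\to G''\to\mathbb A^k$. The set $G'\cap P_b$ is a union of connected components of the zero fiber of $\overline{G'}$, so it is the full preimage of a finite subset of $G''$. The contribution of $G'$ to $\deg(\Lambda\cdot z)$ is the sum of the multiplicities of $0^![G'']$ at these points.

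Since $G''\to\mathbb A^k$ is finite, these multiplicities are positive~\cite[Proposition~7.1]{Ful}. At least one $G'$ meets $P_b$. Therefore $\deg(\Lambda\cdot z)>0$, and $z\neq0$.
\end{proof}

\section{Logarithmic maps to a product}

\subsection{A test pair}
We first show that the spaces of maps to $\YY$ see arbitrarily fine models.

\begin{proposition}\label{prop:test}
Every model is dominated by a model $B'$, with projective coarse space, for which there exist:
\begin{enumerate}[(i)]
\item a curve class on $\YY$ and an open substack $\U\subset\K(\YY)$ of unobstructed maps, such that $\U\to M$ lifts to a strict smooth morphism $\U\to B'$;
\item a projective variety $W$ and a morphism $W\to\U$, such that $W\to B'$ is surjective and generically finite.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The model.} First pass to a model with projective coarse space. Take its barycentric subdivision. Mark the ray through the barycenter of a cone by twice the sum of the marked points of that cone. This defines $B'$.

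Give that ray the \emph{color} $i\in\{1,\ldots,m\}$ equal to the dimension of the cone. The rays of any cone of $B'$ have distinct colors. Let $x_i$ be the piecewise linear function equal to $1$ at the marked points of color $i$ and to $0$ at the others. At a point of $B'$, the characteristic monoid is freely generated by the nonzero $x_i$, say for $i\in I$. Each edge of the stable curve has length $2\sum_{i\in I}a_ix_i$ for integers $a_i\geq0$. Every $i\in I$ occurs in the length of some edge, since the marked points are nonzero.

\emph{The curve.} Subdivide each edge as follows. Starting from either end, lay down $a_1$ segments of length $x_1$, then $a_2$ of length $x_2$, and so on, until the midpoint is reached. A segment of length $x_i$ has color $i$. The rule needs no orientation and is compatible with setting any $x_i$ to zero. It therefore defines a logarithmic curve $\mathcal C\to B'$ whose stabilization is the universal stable curve.

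The curve $\mathcal C$ is projective over its stabilization. To see this, let $A$ bound all the $a_i$. Consider the function that vanishes at the original vertices and on the legs, and rises towards each midpoint with slope $(m-i+1)A-t+1$ on the $t$-th segment of color $i$. It is compatible with generization and strictly concave at every new vertex. The inverse of its line bundle is thus relatively ample.

\emph{A basic map.} Call a vertex \emph{$i$-even} or \emph{$i$-odd} according to the parity of the number of segments of color $i$ on a path from it to an original vertex. This is well defined, because each original edge contains an even number of them. Let $f_i^+$ take the value $x_i$ at the $i$-even vertices and $0$ at the $i$-odd ones. Define $f_i^-$ with the parities exchanged. These functions have slope $\pm1$ on segments of color $i$ and slope $0$ on the other segments. Along the legs, give them the slopes prescribed by the contact orders. They define a logarithmic map $\mathcal C\to\mathsf A^{2m}$.

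We claim that this map is basic. Recall that the basic monoid is dual to the monoid of integral tropical maps with the given graph and slopes that vanish at the vertices where the given functions do~\cite[Section~1]{GS}. Let $(h_i^\pm)$ be such a map. The sum $h_i^++h_i^-$ has slope zero on every segment, so it takes a single value $t_i$ on all vertices. We have $t_i=0$ for $i\notin I$. At each vertex one of the two summands vanishes, so $t_i$ determines both. Every segment of color $i$ then has length $t_i$. Conversely, all values $(t_i)\in\mathbb N^I$ occur. The monoid is therefore $\mathbb N^I$, which proves the claim.

\emph{Lifting to $\YY$.} By Chow's lemma there is a projective variety $W$ with a generically finite surjection to $B'$. Give it the pulled back logarithmic structure. The total space $\mathcal C_W$ is projective of dimension $m+1$. Let $(L_j,s_j)$, for $1\leq j\leq2m$, be the line bundles and sections given by the map to $\mathsf A^{2m}$.

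Choose a line bundle $H$ such that $H$ and all $H\otimes L_j^{-1}$ are very ample and have no $H^1$ on the fibers of $\mathcal C_W\to W$. Choose $(m+2)$-tuples $y$ and $u_j$ of sections of these bundles, each without common zeros. Then
\[
\big([s_ju_j:y],[u_j]\big)\colon\mathcal C_W\to\mathrm{Bl}_{\PP^{m+1}}\PP^{2m+3}\subset\PP^{2m+3}\times\PP^{m+1}
\]
pulls back $\cO(E)=\cO(1,-1)$ and its section to $(L_j,s_j)$. Since $\YY\to\mathsf A^{2m}$ is strict, we obtain a family of basic logarithmic maps to $\YY$. They are stable because $H$ is ample. This fixes the curve class and gives a morphism $W\to\K(\YY)$.

The logarithmic Euler sequence of one factor of $\YY$ is
\[
0\to\cO^2\to\cO\oplus\cO(1,0)^{m+2}\oplus\cO(0,1)^{m+2}\to T^{\log}\to0.
\]
The component $\cO^2\to\cO$ is $(1,-1)$, which is surjective. So $T^{\log}$ is a quotient of the last two summands, and our maps are unobstructed by the choice of $H$.

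Let $\U$ consist of the unobstructed points at which the dual of the characteristic monoid maps isomorphically to the monoid generated by the marked points of a cone of $B'$. It is open, since generization passes to faces. It contains the image of $W$, since our family is basic. The lift $\U\to B'$ is strict and logarithmically smooth, hence smooth. By uniqueness of lifts, $W\to\U\to B'$ is the given map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The two assertions are the cases $B_0=B$ and $B_0=M$ of the following statement. For the first case, note that the $k$-skeleton of a cone $\rho$ misses its interior when $k<\dim\rho$.

\begin{theorem}
Let $B\to B_0$ be models and let $X$ be a target. Write $\bar\delta(Y)$ for the pushforward of $\delta_B(X,Y)$ to $\K^{B_0}(X)\times_{B_0}\K^{B_0}(Y)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\bar\delta(Y)=0$ for every target $Y$.
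\item $\bar\delta(\YY)=0$ for every curve class.
\item For each cone $\gamma$ of $B_0$ and each $k$, the set $\Trop_k(X,\gamma)$ lies in the $k$-skeleton of the subdivision defined by $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:test} to a model that dominates $B$ and flattens $X$. We obtain $p\colon B'\to B$, and $B'$ still flattens $X$. With $T=\K^{B_0}(X)$, put
\[
\epsilon=p^!p_\star\xi_X-\xi_X\in A_\star(T\times_{B_0}B').
\]
A $k$-dimensional cell of $B'/B_0$ lies in the $k$-skeleton of the subdivision defined by $B$ exactly when it is not exceptional. By Proposition~\ref{prop:descent} and Lemma~\ref{lem:weights}, condition (iii) is therefore equivalent to $\epsilon=0$.

For any $Y$, we claim that
\begin{equation}\label{eq:epsilon}
\bar\delta(Y)=\mathrm{pr}_\star\big(\epsilon\cdot_{B'}[\K^{B'}(Y)]^\vir\big).
\end{equation}
Indeed, $p_\star\xi_X$ is the image of $[\K^B(X)]^\vir$. So the first term of $\epsilon$ contributes the image of $[\K^B(X)]^\vir\cdot_B[\K^B(Y)]^\vir$. By Lemma~\ref{lem:flat} for $B'$, the class $\xi_X$ contributes the image of the virtual class of maps to $X\times Y$. This proves~\eqref{eq:epsilon}. Thus (iii) implies (i), which implies (ii).

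Assume (ii), and take the curve class supplied by Proposition~\ref{prop:test}. Since $\U$ lifts to $B'$, the modifications $\K^{B'}(\YY)\to\K^{B_0}(\YY)\to\K(\YY)$ are isomorphisms over $\U$. Restricting~\eqref{eq:epsilon} to this open set gives $\epsilon\cdot_{B'}[\U]=0$. The stack $\U$ is smooth, so we may multiply by $[W]$ over $\U$ to get $\epsilon\cdot_{B'}[W]=0$. Pushing forward along $W\to B'$ gives $\deg(W/B')\,\epsilon=0$. Hence (iii) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Take $B_0=B$ and choose $B'\to B$ flattening both targets. Since $\delta_{B'}(X,Y)=0$, the class $\delta_B(X,Y)$ is the pushforward of
\[
[\K^{B'}(X)]^\vir\cdot_{B'}\Xi\cdot_{B'}[\K^{B'}(Y)]^\vir .
\]
By Lemma~\ref{lem:bilinear}, it is a sum of pushforwards of classes
\[
w_\kappa(\xi_X)\cdot_{S_\rho}a\cdot_{S_\rho}w_\lambda(\xi_Y),\qquad\rho\neq0,\quad\dim\kappa+\dim\lambda\leq\dim\rho .
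\]
By Lemma~\ref{lem:weights}, such a term vanishes unless $\dim\kappa\geq\dep_X(\rho)$ and $\dim\lambda\geq\dep_Y(\rho)$. Under the stated inequality, every term vanishes.

Conversely, suppose that both targets are unobstructed, and put $F_1=\K^B(X)$ and $F_2=\K^B(Y)$. These stacks are logarithmically smooth over $B$, and finite over $\K(X)\times B$ and $\K(Y)\times B$. By~\eqref{eq:defect},
\begin{equation}\label{eq:unobstructed}
\delta_B(X,Y)=[F_1]\cdot_B[F_2]-[P_0].
\end{equation}
The maps $\varphi$ are smooth, hence open. So a type with $[\K_\sigma]^\vir\neq0$ gives a nonempty stratum of $F_i$ of codimension $\dim\sigma$. If $\delta_B(X,Y)=0$, the inequality follows from Proposition~\ref{prop:positive}.\qed

\begin{example}\label{ex:elliptic}
The converse needs a hypothesis. Let $B=\Mbar_{1,3}$ and let $J,J'$ be nonisomorphic elliptic curves. Write $(\PP^2,\PP^1)$ for the plane relative to a line, whose logarithmic tangent bundle is $\cO(1)^{\oplus2}$. Take $X=(\PP^2,\PP^1)\times J$ and $Y=(\PP^2,\PP^1)\times J'$, each with bidegree $(3,1)$ and contact orders $(3,0,0)$. The domains have a component isomorphic to $J$ and to $J'$ respectively. The fiber product is empty, so $\delta_B(X,Y)=0$.

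Let $\rho$ be the two-dimensional cone of the chain consisting of a genus $1$ vertex, a rational vertex carrying $p_1$, and a rational vertex carrying $p_2,p_3$. Consider the function that vanishes at the two ends and rises to the middle with slopes $2$ and $1$ respectively. Its type $\sigma$ is a ray, and its stratum is open in $\V(X)\times_BS_\rho$. The associated line bundle has multidegree $(2,0,1)$, so it is globally generated with no $H^1$. The type is thus realized by unobstructed maps to $(\PP^2,\PP^1)$.

Adding the map to $J$ fixes the $j$-invariant and adds one parameter. So the stratum for $X$ is nonempty of the expected dimension, and its virtual class is a positive cycle of top dimension. Hence $\dep_X(\rho)=\dep_Y(\rho)=1$, and the inequality fails.
\end{example}

\subsection{Proof of Theorem~\ref{thm:C}}
The combinatorial type of a tropical map $(f_1,\ldots,f_r)$ records the graph, the slopes, and the vertices at which each $f_j$ vanishes. The sum of the outgoing slopes of $f_j$ at a vertex is the degree of $\cO(D_j)$ on the corresponding component. These degrees add up to $d_j=\sum_ic_{ij}$.

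We first check that there are finitely many $c$-cones. Consider an unstable vertex of a subharmonic map at which all degrees vanish. It is either the end of a constant edge or a bivalent point where the map is linear. It can be removed without changing the $c$-cone. After these removals at most $\sum_jd_j$ unstable vertices remain, so there are finitely many graphs. Next, add the degrees of the vertices below a general level of $f_j$. This shows that
\begin{equation}\label{eq:slopes}
\text{the slopes of $f_j$ on the edges crossing that level add up to at most $d_j$.}
\end{equation}
So there are finitely many choices of slopes.

If $X$ is nef, we may take $\V(X)$ inside the open locus where all degrees are nonnegative. A type of $\V^B(X)$ over $\rho$ then has image $\tau\cap\rho$, for a $c$-cone $\tau$ that meets the relative interior of $\rho$. Hence $\dep_X(\rho)\geq\dep_c(\rho)$, and the first assertion follows from Theorem~\ref{thm:B}. If the $c$-cones are unions of cones of $B$, then $\dep_c(\rho)\geq\dim\rho$, and the last assertion follows from Theorem~\ref{thm:A}.

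Now let $g=0$, and consider the nef target $X=(\PP^2,\PP^1)^r$ of degree $(d_1,\ldots,d_r)$. A line bundle of nonnegative multidegree on a prestable curve of genus $0$ is globally generated and has no $H^1$. In particular, $X$ is unobstructed.

Every $c$-cone is realized in $\K(X)$. Indeed, take a subharmonic type with the superfluous vertices removed, and an integral tropical map of that type. Choose a logarithmic curve over the standard logarithmic point with these edge lengths. The tropical map gives line bundles and sections $(L_j,s_j)$. Adjoining two generating sections of each $L_j$ gives a stable logarithmic map to $X$ of the given type.

Let $\tau=\pi(\sigma)$ be a $c$-cone attaining $\dep_c(\rho)$, and let $x\in\tau$ lie in the relative interior of $\rho$. A vertex of the polyhedron $\sigma\cap\pi^{-1}(x)$ lies in the relative interior of a face of $\sigma\cap\pi^{-1}(\rho)$ on which $\pi$ is injective. This face gives a nonempty stratum of $\K^B(X)$ over $\rho$, of codimension at most $\dep_c(\rho)$. The same holds for $c'$ and the analogous target $Y$. If $\delta_B(X,Y)=0$, then~\eqref{eq:unobstructed} and Proposition~\ref{prop:positive} give $\dep_c(\rho)+\dep_{c'}(\rho)>\dim\rho$.\qed

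\begin{corollary}\label{cor:explicit}
\leavevmode
\begin{enumerate}[(i)]
\item If $X$ is nef and $D_j\cdot\beta\leq1$ for all $j$, then the product rule holds over $\Mbar_{g,n}$ for every $Y$.
\item Let $g=0$ and $n\geq8$. The product rule holds over $\Mbar_{0,n}$ for all nef targets with contact orders $c,c'$ if and only if one of the two factors has all $d_j\leq1$.
\item Let $(g,n)=(0,5)$. The product rule holds over $B$ for all nef targets with a single boundary divisor and contact orders $c,c'$ if and only if the following holds. In each quadrant whose middle vertex carries $p_i$, the subdivision contains the ray through $(a,b)$ whenever $a,b\geq1$ and $a+b\leq\min(c_i,c_i')$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By~\eqref{eq:slopes}, at most one edge crosses each general level of $f_j$. So the graph is a chain of subgraphs on which $f_j$ is constant, joined by bridges along which $f_j$ increases. We may change all edge lengths freely, keeping the slopes and the lowest value of each $f_j$. Every $c$-cone is therefore a whole orthant, and Theorem~\ref{thm:C} applies.

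(ii) Suppose that each factor has a divisor of degree at least $2$. Choose $n-4\geq4$ markings whose total contact order with each of these two divisors is at least $2$. Place them on the middle vertex of a chain of three vertices, with two markings at each end. For each factor, let the chosen coordinate descend to zero at both ends with slope $1$, and let the other coordinates vanish at all vertices. This exhibits the diagonal of the quadrant as a $c$-cone and as a $c'$-cone. The inequality of Theorem~\ref{thm:C} fails. The other direction is (i).

(iii) The inequality is automatic for rays $\rho$. It fails for a two-dimensional $\rho$ exactly when the interior of $\rho$ meets both a one-dimensional $c$-cone and a one-dimensional $c'$-cone. Such a cone is the image of a one-dimensional type.

For a single function on a tree, the dimension of a type is the number of constant edges plus the number of maximal connected constant subgraphs at positive height. So a one-dimensional type with at least two edges is a star, with its center at positive height and its leaves at height zero. The center must be the middle vertex of the stable graph. If the two stable edges have slopes $b$ and $a$, their lengths are proportional to $(a,b)$. A subharmonic star with these slopes exists exactly when $a+b\leq c_i$. The rays for $c$ and for $c'$ in a given quadrant thus form nested sets. The inequality holds exactly when the smaller set consists of rays of $B$.
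\end{proof}

There are $\sum_{k=2}^d\phi(k)$ rays through points $(a,b)$ with $a,b\geq1$ and $a+b\leq d$. They arise from the axes by repeatedly adding adjacent primitive vectors, that is, by point blowups. Each marking is the middle one in three of the fifteen quadrants of $\Mbar_{0,5}$. This gives the count in the introduction.

\subsection{Proof of Theorem~\ref{thm:D}}
Apply Proposition~\ref{prop:test} to $B_1$ to obtain $B'$, a curve class, $\U$ and $W$. Suppose that $\delta_B(\YY,\YY)=0$. Let $F=(B'\times_MB)^\fs$, which corresponds to the common refinement of the two subdivisions. It is logarithmically \'etale over $B$ and finite over $B'\times B$.

The preimage of $\U$ in $\K^B(\YY)$ is $\U\times_{B'}F$. By~\eqref{eq:defect}, the restriction of $\delta_B(\YY,\YY)$ to
\[
\U\times_{B'}(F\times_BF)\times_{B'}\U
\]
is the smooth pullback of $[F]\cdot_B[F]-[P_0]$. Multiply by $[W]$ over each copy of $\U$ and push forward to $F\times_BF$. We find that $[F]\cdot_B[F]=[P_0]$.

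Apply Proposition~\ref{prop:positive} with the same codimension one stratum on both sides. It shows that every ray of the common refinement is a ray of $B$. A subdivision of a simplicial cone with no new rays is trivial. So the subdivision defining $B$ refines that of $B'$, and hence that of $B_1$.

If $m\geq2$, every subdivision has a proper refinement. Taking $B_1$ to be strictly finer than a given $B$ proves the last assertion.\qed

\end{document}
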